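\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathscr F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sb}{\overline S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title{Explicit conditional measures of generalized Ginibre\\ processes with arbitrary weights}
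\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the conditional measures of the determinantal point process of a weighted Fock space, given the configuration outside a bounded set. The potential is any locally bounded function, with no symmetry, smoothness, subharmonicity or growth condition. The conditional measures are orthogonal polynomial ensembles, and their weights are written explicitly in terms of the kernel. For a subharmonic potential whose Riesz mass grows subexponentially, they are those of the Coulomb gas with the Riesz measure as background. This last statement fails at every exponential rate of growth.
\end{abstract}

\section{Introduction}

\subsection{Overview of the results}

Take a locally bounded Borel function $\phi\colon\C\to\R$ and put $d\lambda_\phi=e^{-2\phi}d\lambda$, where $\lambda$ is area measure. The entire functions in $L^2(\lambda_\phi)$ form the Fock space $\F_\phi$. Its reproducing kernel $\Pi$ governs a determinantal process $\PP_\Pi$, called a generalized Ginibre process. Bufetov and Qiu \cite{BQ} proved that if $\phi\in C^2$ and
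\begin{equation}\label{BQ-hyp}
0<m\le\Delta\phi\le M<\infty,
\end{equation}
then the particles in a bounded set $B$, given those outside, form an orthogonal polynomial ensemble. Their weight is explicit for radial $\phi$. For other $\phi$ it contains a factor $\rho_\Pi$, which is defined by the expectation of an infinite product and is left unevaluated.

We remove \eqref{BQ-hyp} and evaluate the weight in all cases. By Theorem \ref{thm-cond}, for every $\phi$ the conditional measure is
\[
Z^{-1}\prod_{i<j}|z_i-z_j|^2\prod_i|G_{X\setminus B}(z_i)|^2\,d\lambda_\phi(z_i).
\]
Here $G_{X\setminus B}$ is a product over the exterior particles, with a deterministic convergence factor given by an integral of the kernel. The theorem holds for all spaces of entire functions with an $L^2$-norm and the division property. For subspaces of $\F_\phi$ without common zeros, that property is also necessary (Proposition \ref{prop-nec}). The function $\rho_\Pi$ is computed in Corollary \ref{cor-rho}.

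For subharmonic $\phi$ one expects a formula without the kernel: the weight should be the Boltzmann factor of the exterior particles and of a background charge $\Delta\phi/2\pi$. Theorem \ref{thm-coulomb} proves this whenever the background in the disc of radius $R$ has mass $e^{o(R)}$. It also shows that $e^{o(R)}$ cannot be replaced by $e^{\varepsilon R}$ for any $\varepsilon>0$.

Conditional and Palm measures of the classical Ginibre process were studied by Ghosh and Peres \cite{GP} and by Osada and Shirai \cite{OS}. On the line, Bufetov \cite{B-cond} treated rigid processes with the division property under the condition $\int\Pi(x,x)(1+x^2)^{-1}dx<\infty$. He evaluated the analogue of $\rho_\Pi$ for the sine and Bessel kernels; see also \cite{BS} for de Branges spaces. Lebl\'e \cite{L} obtained the Dobrushin--Lanford--Ruelle equations at every temperature for bulk limits of the Coulomb gas with constant background. Like him, we use smooth cut-offs.

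The passage from Palm measures to conditional measures, and the use of multiplicative functionals to compare Palm measures, come from \cite{B-qs,B-cond,BQ-hol,BQ}. Three further arguments let us dispense with kernel estimates. A variance bound that does not depend on the weight (Lemma \ref{lem-chordal}) replaces regularized determinants. The normalization constant is found by differentiating in the Palm points (Proposition \ref{prop-Z}). Finally, Jensen's inequality for Palm measures compares the intensity with the background (Lemma \ref{lem-jensen}).

\subsection{Statement of the results}

\begin{definition}
Let $\mu$ be a Radon measure on $\C$, and let $H$ be a Hilbert space of entire functions with continuous point evaluations. The pair $(H,\mu)$ is \emph{admissible} if $\|f\|^2=\int|f|^2d\mu$ on $H$ and $H$ has the \emph{division property}:
\[
f\in H,\ f(p)=0\quad\Longrightarrow\quad f/(\,\cdot-p)\in H .
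\]
\end{definition}

Every pair $(\F_\phi,\lambda_\phi)$ is admissible. So is every de Branges space without common zeros, with its measure on $\R$. Fix an admissible pair with $H\neq0$ and reproducing kernel $\Pi$. The kernel is locally bounded, and division gives $\Pi(z,z)>0$ for all $z$. The associated determinantal process $\PP_\Pi$ (see \cite{So,ST}) has intensity
\[
d\nu(x)=\Pi(x,x)\,d\mu(x).
\]
For a tuple $\p=(p_1,\dots,p_\ell)$ of $\ell\le\dim H$ distinct points, $\PP_\Pi^\p$ denotes the determinantal process of the subspace of functions vanishing on $\p$. By Shirai and Takahashi \cite{ST}, it is the reduced Palm measure at $\p$. We write $\#_B(X)$ for the number of points of a configuration $X$ in $B$, and $D_R=\{|z|<R\}$.

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ on $D_1$ and to $0$ outside $D_2$, and put $\chi_R(x)=\chi(x/R)$. For $z\in D_R$ define
\begin{equation}\label{def-a}
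a_R(z)=\partial_z\log\Pi(z,z)+\int_{x\ne z}\Big(\frac{|\Pi(z,x)|^2}{\Pi(z,z)}-\chi_R(x)\Pi(x,x)\Big)\frac{d\mu(x)}{z-x}.
\end{equation}

\begin{proposition}\label{prop-G}
\begin{itemize}
\item[(i)] The function $a_R$ is holomorphic in $D_R$. We set $A_R(z)=\int_0^za_R(\zeta)\,d\zeta$.
\item[(ii)] For almost every $X$, under $\PP_\Pi$ and under each $\PP^\p_\Pi$, the functions
\begin{equation}\label{def-G}
G_{X,R}(z)=e^{A_R(z)}\prod_{x\in X}\Big(1-\frac zx\Big)^{\chi_R(x)}
\end{equation}
converge locally uniformly, as $R\to\infty$, to an entire function $G_X$ with zero set $X$.
\end{itemize}
\end{proposition}

Non-integer powers occur in \eqref{def-G} only when $|z|<|x|$, and we take the principal branch. A particle at $x=0$ contributes the factor $z$. Convergence is unaffected by adding or removing finitely many particles. Put
\[
\Theta(\p)=\det\big(\Pi(p_i,p_j)\big)_{i,j=1}^\ell\prod_{i<j}|p_i-p_j|^{-2}.
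\]

\begin{theorem}\label{thm-palm}
Let $\p,\q$ be tuples of $\ell\le\dim H$ distinct points, and suppose that no $q_i$ is an atom of $\mu$. Then $\PP_\Pi^\p\ll\PP_\Pi^\q$ and
\[
\frac{d\PP_\Pi^\p}{d\PP_\Pi^\q}(X)=\frac{\Theta(\q)}{\Theta(\p)}\prod_{i=1}^\ell\Big|\frac{G_X(p_i)}{G_X(q_i)}\Big|^2 .
\]
\end{theorem}

\begin{remark}
The constant in this formula was found in \cite{OS} for $\phi=|z|^2$, and in \cite{BQ} for radial $\phi$ satisfying \eqref{BQ-hyp}.
\end{remark}

\begin{theorem}\label{thm-cond}
Let $(H,\mu)$ be any admissible pair with $H\ne0$, and let $B\subset\C$ be a bounded Borel set. For $\PP_\Pi$-almost every $X$, the number $\ell=\#_B(X)$ is determined by $X\setminus B$, and the conditional law of $X\cap B$ given $X\setminus B$ is
\begin{equation}\label{cond}
Z(B,X)^{-1}\prod_{1\le i<j\le\ell}|z_i-z_j|^2\prod_{i=1}^\ell|G_{X\setminus B}(z_i)|^2\,d\mu(z_i),
\end{equation}
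where $Z(B,X)$ makes the total mass $1$.
\end{theorem}

\begin{corollary}\label{cor-radial}
For $H=\F_\phi$ with any radial, locally bounded $\phi$, Theorems \ref{thm-palm} and \ref{thm-cond} hold with
$G_X(z)=\lim_{R\to\infty}\prod_{x\in X}(1-z/x)^{\chi_R(x)}$.
\end{corollary}

\begin{proof}
Rotation invariance gives $a_R(e^{i\theta}z)=e^{-i\theta}a_R(z)$. A function holomorphic in $D_R$ with this property is zero.
\end{proof}

Now let $\phi$ be subharmonic, with Riesz measure $\sigma=\Delta\phi/2\pi$. For $z\in B$ consider the potential of the exterior particles and the background,
\begin{equation}\label{def-Phi}
\Phi_{B,X}(z)=\lim_{R\to\infty}\Big(\sum_{x\in X\setminus B}\chi_R(x)\log\Big|1-\frac zx\Big|^2-\int\chi_R(x)\log\Big|1-\frac zx\Big|^2d\sigma(x)\Big).
\end{equation}

\begin{theorem}\label{thm-coulomb}
Let $H=\F_\phi$, where $\phi$ is locally bounded and subharmonic, with $2<\sigma(\C)\le\infty$.
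\begin{itemize}
\item[(i)] If $\log\sigma(D_R)=o(R)$, then almost surely the limit \eqref{def-Phi} exists and the conditional law \eqref{cond} equals
\begin{equation}\label{coulomb}
Z^{-1}\prod_{i<j}|z_i-z_j|^2\prod_ie^{\Phi_{B,X}(z_i)}\,d\lambda(z_i).
\end{equation}
\item[(ii)] Let $\varepsilon>0$ and $\phi(z)=\frac12e^{\varepsilon\re z}$, so that $\log\sigma(D_R)\sim\varepsilon R$. Then the limit \eqref{def-Phi} still exists almost surely, but the conditional law is given by \eqref{coulomb} with $\Phi_{B,X}(z)+\frac\varepsilon4\re z$ in place of $\Phi_{B,X}(z)$.
\end{itemize}
\end{theorem}

Part (i) covers, in particular, all weights satisfying \eqref{BQ-hyp}.

\subsection{Deduction of Theorem \ref{thm-cond} from Theorem \ref{thm-palm}}

Fix a finite $\ell$ with $1\le\ell\le\dim H$, and a tuple $\q$ of distinct non-atoms. Let $F\ge0$ be Borel. The definition of Palm measures, Theorem \ref{thm-palm} and Fubini's theorem give
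\begin{align*}
&\ell!\int_{\{\#_B=\ell\}}F(X\cap B,X\setminus B)\,d\PP_\Pi(X)
=\int_{B^\ell}\det\big(\Pi(p_i,p_j)\big)\int_{\{\#_B=0\}}F(\p,Y)\,d\PP^\p_\Pi(Y)\,d\mu^{\otimes\ell}(\p)\\
&\qquad=\Theta(\q)\int_{\{\#_B=0\}}\Big(\int_{B^\ell}F(\p,Y)\prod_{i<j}|p_i-p_j|^2\prod_i|G_Y(p_i)|^2d\mu(p_i)\Big)\frac{d\PP_\Pi^\q(Y)}{\prod_i|G_Y(q_i)|^2}.
\end{align*}
Thus \eqref{cond} is the conditional law given both $X\setminus B$ and $\#_B(X)$. By Corollary \ref{cor-rigid} below, the first determines the second. \qed

\section{Multiplicative functionals for arbitrary weights}

We write $Sf=\sum_{x\in X}f(x)$ and $\Sb f=Sf-\int f\,d\nu$. In auxiliary statements we allow $H=0$, whose process is empty.

\subsection{A variance bound independent of the weight}

The next lemma is in the spirit of the Berger--Shaw trace inequality \cite{BSh}.

\begin{lemma}\label{lem-chordal}
For every admissible pair, every $a\in\C$ and every $r>0$,
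\[
\iint\frac{r^2|z-w|^2}{(r^2+|z-a|^2)(r^2+|w-a|^2)}\,|\Pi(z,w)|^2\,d\mu(z)\,d\mu(w)\le1 .
\]
\end{lemma}

\begin{proof}
An affine change of variable reduces the claim to $a=0$, $r=1$. Let $e(z)$ be the orthogonal projection of $\C^2$ onto the line through $(1,z)$. Then
\[
\|e(z)-e(w)\|_{HS}^2=\frac{2|z-w|^2}{(1+|z|^2)(1+|w|^2)}.
\]
Put $P=\Pi\oplus\Pi$, and let $T=PeP$ act on $H\oplus H$. The integral to be estimated equals
\[
\tfrac12\|[e,P]\|_{HS}^2=\|(1-P)eP\|^2_{HS}=\tr(T-T^2).
\]
Let $Q$ be the projection onto the closed subspace $\mathcal G=\{(f,zf):f,zf\in H\}$. We have $0\le T\le1$ and $T=1$ on $\mathcal G$. Hence $Q\le T^2\le T$, and it suffices to prove $\tr(T-Q)\le1$.

Let $J_1,J_2\colon\mathcal G\to H$ be the coordinate maps, so that $J_1^*J_1+J_2^*J_2=1$. The diagonal blocks of $Q$ are $J_1J_1^*$ and $J_2J_2^*$. Those of $T$ are $A=\Pi(1+|z|^2)^{-1}\Pi$ and $1-A$. Therefore
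\[
C_1:=J_1J_1^*\le A\le C_2:=1-J_2J_2^*,\qquad\tr(T-Q)=\tr(C_2-C_1).
\]
The operator $A$ is compact, because $\one_{D_R}\Pi$ is Hilbert--Schmidt for each $R$. So $C_1$ is compact. Let $s_1\ge s_2\ge\dots$ be its positive eigenvalues, followed by zeros if there are finitely many.

The map $J_2$ is injective. By division, its range is $\{f\in H:f(0)=0\}$, which has codimension one. Polar decomposition now shows that $C_2$ is unitarily equivalent to $1\oplus J_1^*J_1$ on $\C\oplus\mathcal G$. Thus $C_2$ is compact, with eigenvalues $1,s_1,s_2,\dots$

Choose an orthonormal eigenbasis of $C_1$. Let $W$ project onto its first $n$ vectors with positive eigenvalue and its first $k$ null vectors. Ky Fan's maximum principle gives
\[
\tr W(C_2-C_1)W\le1+\sum_{j\le n+k}s_j-\sum_{j\le n}s_j\le1+ks_{n+1}.
\]
Let $n$ increase to the rank of $C_1$, and then $k$ to the dimension of its kernel. Since $C_2-C_1\ge0$, we obtain $\tr(C_2-C_1)\le1$.
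\end{proof}

Define the seminorms
\[
\|f\|_\Pi^2=\frac12\iint|f(z)-f(w)|^2|\Pi(z,w)|^2d\mu(z)\,d\mu(w),\qquad\|f\|_*=\sup\|f\|_\Pi,
\]
where the supremum is over all admissible pairs. For bounded $f$ with compact support, $\E|\Sb f|^2=\|f\|_\Pi^2$. The fraction in Lemma \ref{lem-chordal}, with $a=0$, is the squared chordal distance for the spherical metric $r|dz|/(r^2+|z|^2)$. Spherical distance is at most $\pi/2$ times chordal distance. Hence, for $f\in C^1$ and any $r>0$,
\begin{equation}\label{gradient}
\|f\|_*\le2\sup_z\frac{r^2+|z|^2}{r}\,|\nabla f(z)|.
\end{equation}

\begin{corollary}\label{cor-rigid}
For bounded $B$, the number $\#_B(X)$ is almost surely a function of $X\setminus B$.
\end{corollary}

\begin{proof}
We use the criterion of Ghosh and Peres \cite{GP}. By \eqref{gradient} with $r=n$, the functions $\chi_n(z)-\chi_n(w)$ are bounded in $L^2(|\Pi|^2\mu\otimes\mu)$. They tend to zero pointwise, hence weakly. By Mazur's lemma there are convex combinations $f_k$ of the $\chi_n$ with $f_k=1$ on $B$ and $\|f_k\|_\Pi\to0$. Then $\#_B$ is the $L^2$-limit of $\int f_k\,d\nu-\sum_{x\in X\setminus B}f_k(x)$.
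\end{proof}

\subsection{Changing the weight}

Call a bounded Borel function $m\ge0$ a \emph{multiplier} if $\int m|f|^2d\mu\ge c\|f\|^2$ on $H$ for some $c>0$. Then $(H,m\mu)$ is admissible. Denote its process by $\PP_m$ and its intensity by $\nu_m$. If $m-1$ has compact support, then
\begin{equation}\label{tilt}
\frac{d\PP_m}{d\PP_\Pi}(X)=\frac{\prod_{x\in X}m(x)}{\E\prod_{x\in X}m(x)} .
\end{equation}
This is Bufetov's formula, see \cite{B-qs}. To verify it here, let $T_u=\Pi u|_H$, where $u$ is bounded and $u-1$ has compact support. Then $\E\prod u(x)=\det T_u$. The corresponding operator for $(H,m\mu)$ is $T_m^{-1}T_{mu}$, whose determinant is $\det T_{mu}/\det T_m$, as required. The same determinant formula shows that $\#_B$ has all exponential moments.

We also use the following comparison. If $|\log m|\le\epsilon$, then the Gram matrices of the new kernel lie between $e^{-\epsilon}$ and $e^{\epsilon}$ times those of $\Pi$. The $k$-th correlation measures therefore satisfy
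\begin{equation}\label{compare}
e^{-2k\epsilon}\nu^{(k)}\le\nu_m^{(k)}\le e^{2k\epsilon}\nu^{(k)}.
\end{equation}

\begin{lemma}\label{lem-tilt}
Let $g$ be a real $C^1$ function with $g(x)\to0$ and $|\nabla g(x)|=O(|x|^{-2})$ at infinity.
\begin{itemize}
\item[(i)] For bounded $f$ with compact support, $\big|\int f\,d\nu_{e^g}-\int f\,d\nu\big|\le\|f\|_*\|g\|_*$.
\item[(ii)] As $R\to\infty$, the variables $e^{S(\chi_Rg)}/\E e^{S(\chi_Rg)}$ converge in $L^1(\PP_\Pi)$. The limit is almost surely positive and equals $d\PP_{e^g}/d\PP_\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h$ be real and bounded, with compact support. By \eqref{tilt}, the derivative of $\int f\,d\nu_{e^{th}}$ in $t$ is the covariance of $Sf$ and $Sh$ under $\PP_{e^{th}}$. The second derivative of $\log\E e^{t\Sb h}$ is the variance of $Sh$ under the same law. All the pairs $(H,e^{th}\mu)$ are admissible. So (i) holds with $h$ in place of $g$, and
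\begin{equation}\label{subgauss}
\E e^{\Sb h}\le e^{\|h\|_*^2/2}.
\end{equation}
Since $g=O(1/|x|)$, inequality \eqref{gradient} with $r=R$ gives
\begin{equation}\label{tail}
\|(1-\chi_R)g\|_\infty+\|(1-\chi_R)g\|_*=O(1/R).
\end{equation}
Taking $h=\chi_Rg$ and using \eqref{compare}, we obtain (i).

By \eqref{tail}, the variables $\Sb(\chi_Rg)$ converge in $L^2$. Their exponentials are bounded in $L^2$ by \eqref{subgauss}, so they converge in $L^1$ to a positive limit. To identify it, let $0\le u\le1$ with $u-1$ of compact support. The expectation of $\prod u(x)$ is $\sum_k\frac1{k!}\int(u-1)^{\otimes k}d\nu^{(k)}$, and $\nu^{(k)}\le\nu^{\otimes k}$. By \eqref{compare} and dominated convergence, its value under $\PP_{e^{\chi_Rg}}$ tends to its value under $\PP_{e^g}$. These expectations determine the law, so \eqref{tilt} gives (ii).
\end{proof}

\subsection{Palm measures as a change of weight}\label{sec-palm}

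Let $H_\ell$ consist of the functions $f$ with $f,zf,\dots,z^\ell f\in H$, and put $\mu_\ell=(1+|x|^2)^\ell\mu$. The pair $(H_\ell,\mu_\ell)$ is admissible, since its squared norm is $\sum_k\binom\ell k\|z^kf\|^2$. Denote its process by $\QQ$.

Let $\omega_\p(x)=\prod_i(x-p_i)$. If $f$ is entire and $\omega_\p f\in H$, then repeated division gives $f\prod_{i\le k}(x-p_i)\in H$ for $0\le k\le\ell$. Hence $f\in H_\ell$, and
\begin{equation}\label{palm-space}
\{F\in H:F(p_1)=\dots=F(p_\ell)=0\}=\omega_\p H_\ell .
\end{equation}
For $k<\dim H$ the space $H_k$ is nonzero, so it has no common zeros. By induction, the evaluations at $\ell\le\dim H$ distinct points are independent, that is, $\Theta(\p)>0$.

By the open mapping theorem, multiplication by $\omega_\p$ is an isomorphism of $H_\ell$ onto the subspace \eqref{palm-space}. Therefore
\[
m_\p(x)=|\omega_\p(x)|^2(1+|x|^2)^{-\ell}
\]
is a multiplier for $(H_\ell,\mu_\ell)$, and $\PP_\Pi^\p=\QQ_{m_\p}$. In particular, $\PP^\p_\Pi$ is the process of an admissible pair. Its intensity $\nu^\p$ satisfies $\nu^\p\le\nu$, and $\nu-\nu^\p$ has mass $\ell$.

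\subsection{Proof of Proposition \ref{prop-G}}

(i) We claim that, for any $f\in H$ with $f(z)\ne0$,
\begin{equation}\label{a-f}
a_R(z)=\frac{f'(z)}{f(z)}+\int\frac{f(x)\Pi(z,x)/f(z)-\chi_R(x)\Pi(x,x)}{z-x}\,d\mu(x).
\end{equation}
For fixed $f$ and $x$, the integrand is holomorphic in $z$, with a removable singularity at $z=x$. This defines it on the diagonal. For $x$ in a bounded set it is bounded, locally uniformly in $z$, by the maximum principle. The integral over large $x$ converges locally uniformly by the Cauchy--Schwarz inequality. So the right-hand side is holomorphic in $D_R\cap\{f\neq0\}$.

Fix $z$, take two functions with $f(z)=\tilde f(z)=1$, and put $d=f-\tilde f$. The two right-hand sides differ by
\[
d'(z)-\int\Pi(z,x)\frac{d(x)}{x-z}\,d\mu(x).
\]
This is zero, because $d/(\,\cdot-z)\in H$. The choice $f=\Pi(\cdot,z)$ gives \eqref{def-a}, and for this choice the integrand vanishes at $x=z$. This proves \eqref{a-f} and (i).

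(ii) Let $|z|\le r$ and $2r\le R\le R'$. By \eqref{def-a},
\begin{equation}\label{A-diff}
A_{R'}(z)-A_R(z)=-\int(\chi_{R'}-\chi_R)(x)\log(1-z/x)\,d\nu(x).
\end{equation}
Hence $G_{X,R'}(z)=G_{X,R}(z)e^{L_{R,R'}(z)}$, where $L_{R,R'}(z)=\Sb\big((\chi_{R'}-\chi_R)\log(1-z/\cdot\,)\big)$. Write $t\,\partial_t\chi_t(x)=\psi(x/t)$. The function $\psi$ is smooth and supported in $1\le|x|\le2$. With $\psi_{k,t}(x)=\psi(x/t)(t/x)^k$, we have
\[
L_{R,R'}(z)=-\int_R^{R'}\sum_{k\ge1}\frac{(z/t)^k}{k}\,\Sb\psi_{k,t}\,\frac{dt}t .
\]
Here $\|\psi_{k,t}\|_\infty\le C$, and $\|\psi_{k,t}\|_*\le Ck$ by \eqref{gradient}. So $\E|\Sb\psi_{k,t}|\le Ck$ under $\PP_\Pi$. By \S\ref{sec-palm} the same holds under $\PP_\Pi^\p$, with $C$ depending on $\ell$ and with $\Sb$ still centred by $\nu$. Under each of these laws,
\begin{equation}\label{rate}
\E\sup_{R'\ge R}\ \sup_{|z|\le r}|L_{R,R'}(z)|\le Cr/R .
\end{equation}
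Since $L_{R',R''}=L_{R,R''}-L_{R,R'}$, it follows that almost surely $L_{2r,R}$ converges uniformly on $D_r$ as $R\to\infty$. This proves (ii). \qed

\begin{remark}
For smooth weights, the relation $\bar\partial a_R=0$ is Ward's equation, in the form used by Ameur, Kang and Makarov \cite{AKM}.
\end{remark}

\section{Evaluation of the normalization constant}

In this section we prove Theorem \ref{thm-palm}. Fix $r\ge1$ and consider tuples of $\ell$ distinct points of $D_r$. For $R\ge2r$ put
\[
m_{\p,R}=m_\p^{\chi_R}=m_\p e^{-g_R},\qquad g_R=(1-\chi_R)\log m_\p,\qquad Z_R(\p)=\E_\QQ\prod_{x\in X}m_{\p,R}(x).
\]
For $|x|\ge2r$ we have $\log m_\p=O(1/|x|)$ and $\nabla\log m_\p=O(1/|x|^2)$. As in \eqref{tail},
\begin{equation}\label{g-small}
\|g_R\|_\infty+\|g_R\|_*=O(1/R).
\end{equation}
All error terms in this section are uniform in $\p$.

\begin{proposition}\label{prop-Z}
The real function
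\[
F_R(\p)=\log Z_R(\p)+2\re\sum_iA_R(p_i)-\log\Theta(\p)
\]
has gradient $O(1/R)$. In particular, $F_R(\p)-F_R(\q)\to0$ for any two tuples.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-palm}]
Choose $r$ so that $D_r$ contains $\p$ and $\q$. For $R\ge4r$ we have $m_{\p,R}=m_{\p,2r}e^{\chi_Rg_{2r}}$. Apply \eqref{tilt} to the multiplier $m_{\p,2r}$. Then apply Lemma \ref{lem-tilt}(ii) to the pair $(H_\ell,m_{\p,2r}\mu_\ell)$ and the function $g_{2r}$. This gives
\[
\frac{d\PP_\Pi^\p}{d\QQ}(X)=\lim_{R\to\infty}\frac1{Z_R(\p)}\prod_{x\in X}m_{\p,R}(x)\qquad\text{in }L^1(\QQ),
\]
and the limit is positive for almost every $X$ disjoint from $\p$. The same holds for $\q$. Since the $q_i$ are not atoms, $\PP_\Pi^\q$ is equivalent to $\QQ$. Hence, with limits in probability,
\begin{align*}
\frac{d\PP_\Pi^\p}{d\PP_\Pi^\q}(X)&=\lim_{R\to\infty}\frac{Z_R(\q)}{Z_R(\p)}\prod_{x\in X}\prod_i\Big|\frac{x-p_i}{x-q_i}\Big|^{2\chi_R(x)}\\
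&=\frac{\Theta(\q)}{\Theta(\p)}\lim_{R\to\infty}e^{F_R(\q)-F_R(\p)}\prod_i\Big|\frac{G_{X,R}(p_i)}{G_{X,R}(q_i)}\Big|^2 .
\end{align*}
Propositions \ref{prop-G} and \ref{prop-Z} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-Z}]
Since $\#_{D_{2R}}$ has all exponential moments, $Z_R$ is $C^1$ and may be differentiated under the expectation. As $F_R$ is real and symmetric, it suffices to bound $\partial_{p_1}F_R$. By continuity we may assume that $p_1$ is not one of the countably many atoms of $\mu$.

\smallskip\noindent\textbf{Step 1.} Let $\nu^{\p,R}$ be the intensity of $\QQ_{m_{\p,R}}$. We claim that
\begin{equation}\label{step1}
\partial_{p_1}\log Z_R(\p)=\int\frac{\chi_R(x)}{p_1-x}\,d\nu^{\p,R}(x)=\int\frac{\chi_R(x)}{p_1-x}\,d\nu^{\p}(x)+O(1/R).
\end{equation}
The first equality follows from \eqref{tilt}. For the second, note that the two weights differ by the factor $e^{-g_R}$, and split $\chi_R=\chi_{2r}+(\chi_R-\chi_{2r})$.

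The unit ball of $H$ is uniformly Lipschitz on $D_{4r}$, so $d\nu^\p\le C|x-p_1|^2d\mu$ there. Thus $\int\chi_{2r}|p_1-x|^{-1}d\nu^\p\le C$. By \eqref{compare} and \eqref{g-small}, the first part contributes an error $O(1/R)$.

The function $(\chi_R-\chi_{2r})/(p_1-x)$ has gradient at most $C/(1+|x|^2)$, uniformly in $R$. Its seminorm $\|\cdot\|_*$ is therefore bounded. By Lemma \ref{lem-tilt}(i) and \eqref{g-small}, the second part also contributes an error $O(1/R)$.

\smallskip\noindent\textbf{Step 2.} Let $f_1,\dots,f_\ell$ be the basis of the span of the $\Pi(\cdot,p_j)$ with $f_j(p_i)=\delta_{ij}$. The orthogonal projection of $H$ onto this span is $f\mapsto\sum_jf(p_j)f_j$. Hence
\[
d(\nu-\nu^\p)(x)=\sum_jf_j(x)\Pi(p_j,x)\,d\mu(x).
\]
Use \eqref{a-f} with $f=f_1$ and $z=p_1$. The terms containing $\Pi(x,x)$ cancel, and
\[
a_R(p_1)+\int\frac{\chi_R\,d\nu^\p}{p_1-x}
=f_1'(p_1)+\int\frac{f_1(x)\Pi(p_1,x)-\chi_R(x)\sum_jf_j(x)\Pi(p_j,x)}{p_1-x}\,d\mu(x).
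\]
Since $\nu-\nu^\p$ is a positive measure of mass $\ell$, replacing $\chi_R$ by $1$ on the right costs $O(1/R)$. For $j>1$ we have $f_j/(\,\cdot-p_1)\in H$, so
\[
\int\Pi(p_j,x)\frac{f_j(x)}{x-p_1}\,d\mu(x)=\frac1{p_j-p_1}.
\]
Together with \eqref{step1}, this yields
\begin{equation}\label{step2}
\partial_{p_1}\log Z_R(\p)+a_R(p_1)=f_1'(p_1)-\sum_{j>1}\frac1{p_1-p_j}+O(1/R).
\end{equation}

\smallskip\noindent\textbf{Step 3.} Replacing the first row of $(\Pi(p_i,p_j))$ by $(\Pi(x,p_j))_j$ multiplies the determinant by $f_1(x)$. The derivative $\partial_{p_1}$ acts only on the first argument of the kernel in that row. So $f_1'(p_1)=\partial_{p_1}\log\det(\Pi(p_i,p_j))$, and the right-hand side of \eqref{step2} is $\partial_{p_1}\log\Theta(\p)+O(1/R)$.

This proves the gradient bound. The last assertion follows because the set of tuples of distinct points of $D_r$ is connected.
\end{proof}

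\section{The Coulomb form of the weight}

In this section we prove Theorem \ref{thm-coulomb}.

\subsection{Reduction to an estimate of the potential}

By \eqref{A-diff}, the expression
\begin{equation}\label{def-U}
U(z)=2\re A_R(z)+\int\chi_R(x)\log\frac{|z-x|^2}{\max(1,|x|^2)}\,d\nu(x)
\end{equation}
does not depend on $R>\max(1,|z|)$. It defines a subharmonic function on $\C$ with $\Delta U=4\pi\nu$. Let $d\beta_z(x)=|\Pi(z,x)|^2\Pi(z,z)^{-1}d\mu(x)$. This is the probability measure $\nu-\nu^z$. By \eqref{def-a}, for almost every $z$,
\begin{equation}\label{dU}
\partial U(z)=\partial_z\log\Pi(z,z)+\int\frac{d\beta_z(x)}{z-x}.
\end{equation}

For $\phi$ as in Theorem \ref{thm-coulomb}, put $V=U-2\phi$, so that $\bar\partial\partial V=\pi(\nu-\sigma)$. The Cauchy--Pompeiu formula for $\chi_R\partial V$ gives, almost everywhere in $D_R$,
\begin{equation}\label{def-b}
\partial V(z)-\int\frac{\chi_R(x)}{z-x}\,d(\nu-\sigma)(x)=\frac1\pi\int\frac{\bar\partial\chi_R(x)\,\partial V(x)}{z-x}\,d\lambda(x)=:b_R(z).
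\end{equation}
The function $b_R$ is holomorphic in $D_R$. By the Riesz decomposition,
\[
2\phi(z)-2\phi(0)-\int\chi_R(x)\log|1-z/x|^2d\sigma(x)
\]
is harmonic in $D_R$. It vanishes at $0$, and its $\partial$-derivative is $a_R-b_R$. Let $\Phi_R$ denote the expression under the limit in \eqref{def-Phi}. We obtain
\begin{equation}\label{exact}
|G_{X\setminus B,R}(z)|^2e^{-2\phi(z)}=\exp\Big(\Phi_R(z)-2\phi(0)+2\re\int_0^zb_R(\zeta)\,d\zeta\Big).
\end{equation}
By Proposition \ref{prop-G} and Theorem \ref{thm-cond}, it remains to find the limit of $b_R$. Write
\[
\osc_r(v)=\inf_{c\in\R}\frac1{\pi r^2}\int_{D_r}|v-c|\,d\lambda .
\]
Integration by parts in \eqref{def-b} gives
\begin{equation}\label{b-osc}
|b_R(z)|\le CR^{-1}\osc_{2R}(V),\qquad|z|\le R/2 .
\end{equation}

\subsection{Comparison of the potential with the kernel}

Put $N(r)=\nu(D_r)$ and $W(z)=\log\Pi(z,z)-U(z)$.

\begin{lemma}\label{lem-jensen}
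For every admissible pair with $H\neq0$ and all $0<\delta\le r$,
\[
\osc_r(W)\le2\log(3r/\delta)+\delta^2r^{-2}N(r+\delta).
\]
\end{lemma}

\begin{proof}
Let $p,q\in D_r$ be points where $U$ is finite. They are not atoms of $\mu$, and the function $f(x)=\log|(x-p)/(x-q)|^2$ is locally $\nu$-integrable. By \eqref{def-U},
\[
\log|G_{X,R}(p)/G_{X,R}(q)|^2=U(p)-U(q)+\Sb(\chi_Rf).
\]
Take expectations under $\PP_\Pi^q$, whose intensity is $\nu-\beta_q$. By \eqref{rate} we may let $R\to\infty$, and we get
\[
\E_{\PP^q_\Pi}\log|G_X(p)/G_X(q)|^2=U(p)-U(q)-\int f\,d\beta_q .
\]
Theorem \ref{thm-palm} gives $\E_{\PP_\Pi^q}|G_X(p)/G_X(q)|^2=\Pi(p,p)/\Pi(q,q)$. By Jensen's inequality,
\begin{align*}
W(q)-W(p)\le\int f\,d\beta_q&\le2\int\log\Big(1+\frac{2r}{|x-q|}\Big)d\beta_q(x)\\
&\le2\log\frac{3r}\delta+2\int\log^+\frac\delta{|x-q|}\,d\nu(x).
\end{align*}
The last step uses that $\beta_q$ has mass $1$ and $\beta_q\le\nu$. The number $c=\inf_{D_r}W$ is finite, and the same bound holds for $W(q)-c\ge0$. Average over $q\in D_r$, using $\int\log^+(\delta/|y|)\,d\lambda(y)=\pi\delta^2/2$.
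\end{proof}

\subsection{Proof of Theorem \ref{thm-coulomb}(i)}

Constants may now depend on $\phi$. Let $\varrho(z)=\Pi(z,z)e^{-2\phi(z)}$ be the density of $\nu$. Then $V=\log\varrho-W$.

\begin{lemma}\label{lem-lower}
We have $\varrho(w)\ge c(1+|w|^2)^{-4}$ for all $w$. In particular, $\F_\phi\ne0$.
\end{lemma}

\begin{proof}
We use the following case of Ohsawa's extension theorem \cite{O}. There is an absolute constant $C$ such that, if $\psi$ is subharmonic on $\C$ and $\psi(w)>-\infty$, then some entire $f$ satisfies
\[
f(w)=1,\qquad\int|f(z)|^2e^{-\psi(z)}(1+|z-w|^2)^{-2}d\lambda(z)\le Ce^{-\psi(w)}.
\]
Choose a compactly supported measure $0\le\sigma_0\le\sigma$ of mass $2$, and let $u(z)=\int\log|z-x|\,d\sigma_0(x)$. Then $\phi=u+\phi_1$ with $\phi_1$ subharmonic. Since $\phi$ is locally bounded, so is $u$. Hence $u=\log(1+|z|^2)+O(1)$.

Take $\psi=2\phi_1$ and use $1+|z-w|^2\le2(1+|z|^2)(1+|w|^2)$. The resulting $f$ satisfies $\|f\|^2\le C(1+|w|^2)^4e^{-2\phi(w)}$. Finally, $\Pi(w,w)\ge\|f\|^{-2}$.
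\end{proof}

Let $r\ge2$. By Lemma \ref{lem-lower}, $\log\varrho\ge-C\log r$ on $D_r$. By concavity, the mean of $\log\varrho$ over $D_r$ is at most $\log(N(r)/\pi r^2)$. Combining these facts with Lemma \ref{lem-jensen}, we obtain, for $0<\delta\le r$,
\begin{equation}\label{osc-V}
\osc_r(V)\le C\log(r+N(r))+2\log(3r/\delta)+\delta^2r^{-2}N(r+\delta).
\end{equation}
To bound $N$ in terms of $\sigma$, we argue as in Borel's growth lemma.

\begin{lemma}\label{lem-borel}
For all large $R$, we have $N(R)\le2\sigma(D_{2R})+R$.
\end{lemma}

\begin{proof}
Suppose that this fails for a large $R$. Let $R\le r\le3R/2$, and put $n=N(r)>R$ and $t=Rn^{-1/4}$. We claim that $N(r+2t)>16n$.

If not, then \eqref{osc-V} at radius $r+t$, with $\delta=Rn^{-1/2}\le t$, gives $\osc_{r+t}(V)\le C\log n$. Take a smooth function $0\le\eta\le1$, equal to $1$ on $D_r$ and supported in $D_{r+t}\subset D_{2R}$, with $|\Delta\eta|\le Ct^{-2}$. Then
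\[
n\le\int\eta\,d\nu=\int\eta\,d\sigma+\frac1{4\pi}\int V\Delta\eta\,d\lambda\le\sigma(D_{2R})+C\frac{R^2}{t^2}\log n\le\frac n2+C\sqrt n\log n .
\]
This is impossible when $R$ is large, and the claim follows.

Now put $r_0=R$ and $r_{k+1}=r_k+2RN(r_k)^{-1/4}$. By induction, $N(r_k)>16^kR$ and
\[
r_k\le R+2R^{3/4}\sum_{j<k}2^{-j}\le3R/2 .
\]
This contradicts $N(3R/2)<\infty$.
\end{proof}

Take $\delta=r(1+N(2r))^{-1/2}$ in \eqref{osc-V} and apply Lemma \ref{lem-borel}. For large $r$ this gives
\[
\osc_r(V)\le C\log\big(r+\sigma(D_{4r})\big).
\]
Under the hypothesis of part (i), the right-hand side is $o(r)$. By \eqref{b-osc}, $b_R\to0$ locally uniformly, and \eqref{exact} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm-coulomb}(ii)}

After a dilation we may take $\varepsilon=2$. Write $\xi=\re z$ and $s=e^{2\xi}=2\phi(z)$.

By the mean value inequality, a function $f\in\F_\phi$ is square integrable on vertical lines, locally uniformly in $\xi$. The Paley--Wiener theorem gives $f(z)=\int_\R e^{tz}\hat f(t)\,dt$. The integral $\int_\R e^{2t\xi-s}d\xi$ equals $\Gamma(t)/2$ for $t>0$ and diverges otherwise. By Plancherel's theorem, $\F_\phi$ therefore consists of those transforms for which $\hat f$ vanishes on $t<0$ and $\|f\|^2=\pi\int_0^\infty|\hat f|^2\Gamma(t)\,dt$ is finite. Hence
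\[
\Pi(z,w)=\frac1\pi\int_0^\infty\frac{e^{t(z+\bar w)}}{\Gamma(t)}\,dt,\qquad\varrho(z)=\frac1\pi\int_0^\infty\frac{s^te^{-s}}{\Gamma(t)}\,dt .
\]

The weight is invariant under vertical translations and under conjugation. By \eqref{dU}, $\partial U$ is real and depends only on $\xi$. So $U=U(\xi)$ and $U''=4\pi\varrho$.

Next, $U'(-\infty)=0$. Indeed, the first term in \eqref{dU} is the mean of $t$ under the probability measure proportional to $s^tdt/\Gamma(t)$, and this mean tends to $0$ as $s\to0$. For any $L>0$, the second term is at most $L^{-1}+2\pi L\sup_{|x-z|<L}\varrho(x)$ in modulus, and $\varrho\to0$ as $\xi\to-\infty$.

Let $\gamma_t$ be a gamma variable of shape $t$ and scale $1$. Integrating $U''$ gives
\[
U'(\xi)=2\int_0^\infty\mathbf P(\gamma_t\le s)\,dt=2\int_0^1\sum_{n\ge0}\mathbf P(\gamma_{t+n}\le s)\,dt .
\]
The variable $\gamma_{t+n}$ has the law of $\gamma_t$ plus the $n$-th point of an independent Poisson process of rate $1$. So the sum equals $\E[(1+s-\gamma_t)\one_{\gamma_t\le s}]$. As $s\to\infty$, this is $1+s-t+o(1)$, uniformly in $t\le1$. Hence $U'=2s+1+o(1)$.

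It follows that $\partial V=\frac12(U'-2s)$ is bounded, tends to $\frac12$ as $\xi\to+\infty$, and tends to $0$ as $\xi\to-\infty$. Substitute $x=R\zeta$ in \eqref{def-b}. Locally uniformly in $z$,
\[
b_R(z)=\frac1\pi\int\frac{\bar\partial\chi(\zeta)\,(\partial V)(R\zeta)}{z/R-\zeta}\,d\lambda(\zeta)\longrightarrow-\frac1{2\pi}\int_{\re\zeta>0}\frac{\bar\partial\chi(\zeta)}\zeta\,d\lambda(\zeta)=\frac14 .
\]
The last equality uses $\bar\partial\chi(\zeta)/\zeta=\chi'(|\zeta|)/(2|\zeta|)$. So the last term in \eqref{exact} tends to $\frac12\re z=\frac\varepsilon4\re z$. \qed

\begin{remark}
The example was suggested by the correction $\frac1{8\pi}\Delta\log\Delta\phi$ in the formal expansion of the density \cite{ZW}, which predicts $V\approx\frac12\log\Delta\phi$.
\end{remark}

\section{The role of the cut-off and of the division property}

\subsection{Principal values and the function $\rho_\Pi$}

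The products in \cite{BQ} are truncated sharply. Let $G^\sharp_{X,R}$ be defined by \eqref{def-a} and \eqref{def-G} with $\one_{D_R}$ in place of $\chi_R$. For fixed $z\ne0$ and $R>|z|$,
\[
G_{X,R}(z)=G_{X,R}^\sharp(z)\,e^{\Sb h_R},\qquad h_R(x)=(\chi_R-\one_{D_R})(x)\log(1-z/x).
\]

\begin{proposition}\label{prop-pv}
We have $\Sb h_R\to0$ in $L^2(\PP_\Pi)$ if and only if $\Var\#_{D_R}=o(R^2)$. This condition holds if $\nu$ has a density $\varrho$ with $\sup_{D_R}\varrho=o(R^2)$. For $\phi=|z|^\alpha$, $\alpha>0$, it holds exactly when $\alpha<4$.
\end{proposition}

\begin{proof}
Put $k_R=\chi_R-\one_{D_R}$ and $u_\pm=(\chi_{2R}-\chi_{R/2})\big(\log(1-z/x)\big)^{\pm1}$. Then $h_R=k_Ru_+$ and $k_R=h_Ru_-$. By \eqref{gradient}, $\|u_\pm\|_\infty+\|u_\pm\|_*=O(R^{\mp1})$ and $\|\chi_R\|_*=O(1)$. The inequality $\|uv\|_\Pi\le\|u\|_\infty\|v\|_\Pi+\|v\|_\infty\|u\|_\Pi$ now gives
\[
1+R\|h_R\|_\Pi\asymp1+\|\one_{D_R}\|_\Pi,
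\]
which proves the first assertion.

The variance of $\#_{D_R}$ is the integral of $|\Pi(x,y)|^2$ over $|x|<R\le|y|$. The set $\{t\le R-|x|\le2t\}$ is covered by $CR/t$ discs of radius $t$. By Lemma \ref{lem-chordal} with $r=t$, the part of this set in each disc contributes at most $10$. Summing over $t=2^k\delta$, $k\ge0$, we find
\[
\Var\#_{D_R}\le CR/\delta+2\pi R\delta\sup_{D_R}\varrho .
\]
The choice $\delta=(\sup_{D_R}\varrho)^{-1/2}$ proves the second assertion.

For $\phi=|z|^\alpha$, the monomials diagonalize $\Pi\one_{D_R}\Pi$, with eigenvalues $\tau_k=\mathbf P(\gamma_{2(k+1)/\alpha}\le2R^\alpha)$. By the central limit theorem and Chernoff's bound, the variance $\sum_k\tau_k(1-\tau_k)$ is of order $R^{\alpha/2}$.
\end{proof}

Assume \eqref{BQ-hyp}, and let $\kappa(p,x)=2\re\big(p/x+p^2/(2x^2)\big)$. With the inner radius $r>0$ held fixed, the functional of \cite{BQ} is the $L^1(\PP_\Pi^q)$-limit
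\[
\Psi_{p,q}(X)=\lim_{R\to\infty}\exp\Big(\int_{r\le|x|<R}\big(\kappa(p,x)-\kappa(q,x)\big)d\nu(x)\Big)\prod_{x\in X\cap D_R}\Big|\frac{x-p}{x-q}\Big|^2 .
\]
The function $\rho_\Pi$ is defined, up to a constant factor, by
\[
\E_{\PP_\Pi^q}\Psi_{p,q}=\frac{\rho_\Pi(q)\,\Pi(p,p)}{\rho_\Pi(p)\,\Pi(q,q)}.
\]

\begin{corollary}\label{cor-rho}
Under \eqref{BQ-hyp}, with $U$ given by \eqref{def-U},
\[
\rho_\Pi(p)=\exp\Big(U(p)-\int\Big[\log\Big|1-\frac px\Big|^2+\kappa(p,x)\one_{|x|\ge r}\Big]d\nu(x)\Big).
\]
\end{corollary}

\begin{proof}
Under \eqref{BQ-hyp} the density $\varrho$ is bounded, by Christ's estimate \cite[Theorem 3.1]{BQ-hol}. The bracket is $O(|x|^{-3})$, so the integral converges. Call the right-hand side $\rho(p)$.

Apply Proposition \ref{prop-pv} to the admissible pair governing $\PP_\Pi^q$, and note that $\int h_R\,d\beta_q\to0$. It follows that $G^\sharp_{X,R}(z)\to G_X(z)$ in $\PP^q_\Pi$-probability. Formula \eqref{def-U} remains valid with the sharp cut-off, so
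\[
|G_X(p)/G_X(q)|^2=\Psi_{p,q}(X)\,\rho(p)/\rho(q).
\]
Take expectations and apply Theorem \ref{thm-palm}.
\end{proof}

\subsection{Necessity of the division property}

\begin{proposition}\label{prop-nec}
Let $H$ be a closed subspace of $\F_\phi$ without common zeros. Suppose that, in every disc $D_n$, the conditional law of its determinantal process given the exterior is almost surely of the form $Z^{-1}\prod_{i<j\le\ell}|z_i-z_j|^2\prod_{i\le\ell}w(z_i)\,d\lambda_\phi(z_i)$ for some $\ell$ and $w$. Then $H$ has the division property.
\end{proposition}

\begin{proof}
By Bufetov, Qiu and Shamov \cite[Lemmas 1.11 and 1.14 of the arXiv version]{BQS}, the conditional law in $D_n$ is determinantal, and its kernel is a random positive contraction $K_n$ with mean $\one_{D_n}\Pi\one_{D_n}$.

Thus $\E\langle(1-K_n)f,f\rangle\to0$ for $f\in H$, and $\E\langle K_nf,f\rangle\to0$ for $f\perp H$. Along a subsequence, $K_n\to\Pi$ strongly, almost surely. Also $\E\langle K_nf,f\rangle=0$ whenever $f\in L^2(D_n,\lambda_\phi)$ is orthogonal to all holomorphic functions. So the range of $K_n$ almost surely consists of functions holomorphic in $D_n$. Fix a realization with these properties.

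The conditional number of particles is constant, so $K_n$ is a projection of some rank $\ell$, which is positive for large $n$. Let $e_1,\dots,e_\ell$ be an orthonormal basis of its range. The holomorphic function $\det(e_i(z_j))/\prod_{i<j}(z_i-z_j)$ has squared modulus proportional to $\prod_iw(z_i)$. For almost all $z_2,\dots,z_\ell$ it is therefore a nonzero constant multiple of one holomorphic function $g_n(z_1)$. Hence the range contains $g_n(z)\prod_{j\ge2}(z-z_j)$ for almost all $z_2,\dots,z_\ell$. By counting dimensions, the range is $g_n$ times the polynomials of degree less than $\ell$.

Let $f,h\in H$ with $f(p)=0$ and $h(p)=1$. The functions $f_n=K_nf$ and $h_n=K_nh$ converge to $f$ and $h$ in $L^2$, hence locally uniformly. For large $n$ we have $h_n(p)\neq0$, so $g_n(p)\ne0$. Therefore
\[
u_n=\frac{h_n(p)f_n-f_n(p)h_n}{z-p}
\]
lies in the range of $K_n$. Moreover $u_n\to u=f/(z-p)$ in $L^2$; near $p$ this follows from the maximum principle. Passing to the limit in $K_nu_n=u_n$ gives $\Pi u=u$.
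\end{proof}

\end{document}
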